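\documentclass[leqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\bv}{\mathbf v}
\newcommand{\br}{\mathbf r}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}

\title{Prescribed digits of primes in integer bases and Pisot numeration systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that any $(\frac12-\varepsilon)k$ digits of a random $k$-digit prime,
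at arbitrary positions and in any integer base, have the same joint law as
the corresponding digits of a random integer coprime to the base, up to $o(1)$
in total variation. This is the degree-one case of a theorem for Pisot
numeration systems, unimodular or not, with an explicit proportion in every
system. For Zeckendorf expansions the proportion exceeds $\frac16$. We also
extend Bourgain's theorem to these systems: every admissible assignment of a
small positive proportion of the digits, at arbitrary positions, is taken by
the expected number of primes.

Along suitable short progressions, all functions of the observed digits lie in
a subspace of small dimension that depends on a point of a torus. A count of
four-cycles in a determinant graph removes the dependence on this point. What
remains is controlled by the recently proved Riemann hypothesis for Dirichlet
$L$-functions.
\end{abstract}

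\maketitle
\tableofcontents

\section{Introduction}

The digits of a prime are expected to behave like those of a random integer,
apart from obvious divisibility constraints. For the last digits this is the
prime number theorem in progressions, and for the leading digits it is the
prime number theorem in short intervals. Neither describes digits at scattered
positions. After work of Harman and K\'atai \cite{HK}, among others,
Bourgain \cite{Bo15} proved that a small positive proportion of the binary
digits of a prime can be prescribed anywhere. Swaenepoel \cite{Sw} treated all
bases and obtained explicit proportions, below one per cent. We ask how many
digits can be observed together before the primes can be distinguished from
the integers.

The question makes equal sense for the Zeckendorf expansion
$n=\sum a_jF_j$ as a sum of non-consecutive Fibonacci numbers. Here are the
two simplest cases of our answer.

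\begin{theorem}\label{thm:simple}
Fix $\varepsilon>0$ and let $k\to\infty$. Distances are in total variation,
and the estimates are uniform in the choice of positions.
\begin{enumerate}
\item Any $(\frac12-\varepsilon)k$ binary digits of a uniformly chosen prime
$p<2^k$, other than the units digit, are within $o(1)$ of independent fair bits.
\item Any $k/6$ Zeckendorf digits of a uniformly chosen prime $p<F_{k+1}$ are
within $o(1)$ of the same digits of a uniformly chosen integer $n<F_{k+1}$.
\end{enumerate}
\end{theorem}

We work in the numeration systems of Chang and Verwee \cite{CV}, and we allow
order one and an arbitrary last coefficient.

\begin{definition}\label{def:system}
Let $L\geq1$ and let $h=(h_1,\dots,h_L)$ consist of positive integers. Assume
that $x^L-h_1x^{L-1}-\dots-h_L$ is the minimal polynomial of a Pisot number
$\varphi$. Put
\[
H_1=1,\qquad H_{n+1}=\sum_{i=1}^{\min(n,L)}h_iH_{n+1-i}\quad(n\geq1).
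\]
A \emph{block} is a word $(j,h_{i-1},\dots,h_1)$ with $1\leq i\leq L$ and
$0\leq j<h_i$. Let $\mathcal W_m$ be the set of concatenations of blocks with
$m$ digits in all.
\end{definition}

Order $\mathcal W_m$ lexicographically, starting from the highest position.
Then $(a_1,\dots,a_m)\mapsto\sum a_jH_j$ is an increasing bijection from
$\mathcal W_m$ onto $\{0,\dots,H_{m+1}-1\}$; see
\cite[proof of Theorem~2.3, and Section~9.3]{CV}. This defines the digits
$a_j(n)$ of every $n\geq0$. For $L=1$ they are the digits in base $h_1$, and
for $h=(1,1)$ they are the Zeckendorf digits. In general the expansion need
not be greedy. A digit takes at most
$A:=1+\max(h_1,\dots,h_{L-1},h_L-1)$ values, so $A\geq\varphi$. Set
\[
\theta_h:=\frac{\log\varphi}{2L\log A}\leq\frac1{2L}.
\]
Thus $\theta_h=\frac12$ in every integer base, while $\theta_h=0.1735\ldots$
for Zeckendorf and $\theta_h=0.1465\ldots$ for Tribonacci expansions.

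\begin{theorem}\label{thm:law}
Fix $h$ and $\varepsilon>0$. Let $J\subset[1,k]$, and suppose that some
interval $I\subset[1,k]$ of at least $\varepsilon k$ positions satisfies
\begin{equation}\label{eq:sparse}
|J\cap I|\leq(\theta_h-\varepsilon)|I|.
\end{equation}
Let $p$ be a uniformly chosen prime below $H_{k+1}$, and let $n$ be a
uniformly chosen integer in $[0,H_{k+1})$ coprime to $h_L$. Then the total
variation distance between $(a_j(p))_{j\in J}$ and $(a_j(n))_{j\in J}$ tends
to $0$ as $k\to\infty$, uniformly in $J$.
\end{theorem}

The choice $I=[1,k]$ allows every $J$ with $|J|\leq(\theta_h-\varepsilon)k$
and gives Theorem~\ref{thm:simple}. Nothing is assumed about $J$ outside $I$.
For instance, $J$ may consist of the lowest $(1-\varepsilon)k$ positions.

Theorem~\ref{thm:law} says that almost every pattern on $J$ receives its
expected share of primes. For a smaller proportion there are no exceptional
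patterns. We write $\Lambda$ for the von Mangoldt function and $\phi$ for
Euler's function.

\begin{theorem}\label{thm:every}
For every $h$ there is $c>0$ with the following property. Let
$J\subset[1,k]$ with $|J|\leq ck$, and suppose that
\[
\mathcal A=\{0\leq n<H_{k+1}:a_j(n)=d_j\text{ for all }j\in J\}
\]
is nonempty. Then, uniformly in $J$ and $(d_j)$, as $k\to\infty$,
\[
\sum_{n\in\mathcal A}\Lambda(n)
=\frac{h_L}{\phi(h_L)}\#\{n\in\mathcal A:(n,h_L)=1\}+o(|\mathcal A|).
\]
In particular, the sum is asymptotic to $|\mathcal A|$ when $h_L=1$.
\end{theorem}

Both proofs use the following result, in Lemma~\ref{lem:variance} only.

\begin{theorem}[Alp\"oge, with Claude; see {\cite[Theorem~1.1]{Banks}}]\label{thm:RH}
For every Dirichlet character $\chi$, all zeros of $L(s,\chi)$ with
$0<\Re s<1$ lie on the line $\Re s=\frac12$.
\end{theorem}

A reader who prefers not to rely on so recent a result may take it as a
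hypothesis. To our knowledge, Theorem~\ref{thm:law} was not known under this
hypothesis in any base, nor was Theorem~\ref{thm:every} for any $L\geq2$.
For $L=1$, Theorem~\ref{thm:every} is the theorem of Bourgain and Swaenepoel.
When $L=1$ and $J\cap I$ is empty, Theorem~\ref{thm:law} reduces to a variance
estimate of the kind proved by Prachar \cite{Pr}.

For $L\geq2$ and $h_L=1$, Chang and Verwee \cite{CV} determined the frequency
of every fixed terminal word among the primes, extending work of
Davletyarova, Zhukova and Shutov. They asked about words of growing length and
about non-unit systems \cite[Problems~1 and~2]{CV}. Joint laws of a fixed or
slowly growing number of central Zeckendorf digits underlie the limit theorems
of Drmota and Steiner \cite{DS} and of Drmota, M\"ullner and Spiegelhofer
\cite{DMS}. Our theorems concern a positive proportion of the digits, and they
use no tiling property of the Rauzy fractal.

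\subsection*{Strategy of the proof}

Call $f$ a \emph{$J$-function} if $|f|\leq1$ and $f(n)$ depends only on
$(a_j(n))_{j\in J}$. We must evaluate $\sum\Lambda(n)f(n)$ for all such $f$.

We choose a short window of positions in which $J$ is sparse, and a
progression of $Y$ terms along which the digits outside the window hardly
change. The values of $f$ along this progression form a vector of $\C^Y$.
This vector lies in a subspace of dimension less than $Y^{1/2}$, which depends
on the starting point only through a point of a torus. It therefore suffices
to bound a quadratic form in the primes whose kernel varies over the torus.

The main step shows that this kernel may be replaced by its mean. The mean
kernel is translation invariant, and Theorem~\ref{thm:RH} applies to it.
Both estimates work up to dimension $Y^{1/2}$, which explains the proportion
$\frac12$.

Several ingredients have precedents. Isolating digits by differencing is due
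to Mauduit and Rivat \cite{MR}, and windows at variable positions were used by
Bourgain \cite{Bo13,Bo15}. Central digits are detected on a torus in
\cite{DS,DMS}. The idea of regarding a bilinear correlation as an operator on
lattice vectors joined by a small determinant comes from recent work on
shifted primes \cite{OAI}; see also \cite{JLL}. The source of cancellation
here is different, namely the toral variable.

Section~\ref{sec:digits} constructs the subspaces.
Section~\ref{sec:twisted} estimates correlations with kernels of mean zero.
Section~\ref{sec:model} compares the primes with a sieve model, and
Section~\ref{sec:local} evaluates that model.
Section~\ref{sec:proofs} completes the proofs, and
Section~\ref{sec:outlook} records what remains open.

Throughout, $\e(t)=e^{2\pi it}$ and $\|t\|$ is the distance from $t\in\R$ to
$\Z$. The divisor bound is used without comment.

\section{Digits along short progressions}\label{sec:digits}

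This section contains no primes. We describe how the digits above a given
position divide the integers into intervals, and then use the Pisot property
to construct the progressions and subspaces.

\subsection{Cuts, states and intervals}

Call $i\geq0$ a \emph{cut} of $n$ if no block of its expansion contains both
positions $i$ and $i+1$. Any $L$ consecutive non-negative integers include a
cut. The \emph{state} of $n$ at $i$ is the distance from $i$ to the least cut
that is at least $i$.

Read downwards, a block consists of $h_1,\dots,h_{t-1}$ followed by a digit
less than $h_t$. Hence the digits above position $i$ determine the state at
$i$, and this state determines the set of possible words $(a_1,\dots,a_i)$.
The digit $0$ is allowed in every state and closes the current block.

By monotonicity, the integers with given digits above $i\geq1$ form an
interval, which we call an \emph{$i$-interval}. The one containing $n$ starts at
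\[
\hi_i(n):=\sum_{j>i}a_j(n)H_j .
\]
Its length depends only on $i$ and the state, and lies between $H_i$ and
$O(\varphi^i)$. The state at $i$ and the offset $n-\hi_i(n)$ together
determine the digits and states of $n$ at all positions up to $i$.

For $\zeta\in\mathbb Q(\varphi)$, let $\zeta^{(\gamma)}$ be its image under
$\varphi\mapsto\gamma$, where $\gamma$ runs over the other conjugates of
$\varphi$. Put $|\zeta|_*=\max_\gamma|\zeta^{(\gamma)}|$, with $|\zeta|_*=0$
if $L=1$. The recurrence defines an additive map
$\lambda_i:\Z[\varphi]\to\Z$ with $\lambda_i(\varphi^j)=H_{i+1+j}$ for all
$j\geq0$. Solving the recurrence gives a constant $c_h>0$ such that
\begin{equation}\label{eq:lambda}
\lambda_i(\zeta)=c_h\varphi^i\zeta+O(|\zeta|_*).
\end{equation}
In particular $H_i\asymp\varphi^i$. Since $\varphi$ is Pisot, there is a
constant $C_1$ such that $\hi_{i'}(n)=\lambda_i(\zeta)$ with
$|\zeta|_*\leq C_1$ whenever $i'\geq i$.

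\begin{lemma}\label{lem:meyer}
The set $\mathcal M_i=\{\lambda_i(\zeta):|\zeta|_*\leq2C_1+1\}$ has $O(1)$
elements in any interval of length $\varphi^i$.
\end{lemma}

\begin{proof}
By \eqref{eq:lambda}, the difference of two of the corresponding $\zeta$ is
bounded in every embedding. Only finitely many elements of $\Z[\varphi]$ have
this property.
\end{proof}

\subsection{The subspaces}

Fix a window $(k_0,k_1]$ of length $w=k_1-k_0$, with $k_0$ large, and put
\[
Y=\lfloor\varphi^{w/L}\rfloor,\qquad N_J=A^{|J\cap(k_0,k_1]|},\qquad
\bv=\frac{(1,\varphi,\dots,\varphi^{L-1})}{c_h\varphi^{k_1}}.
\]

\begin{proposition}\label{prop:rank}
There is an integer $q\geq1$ with $qY\ll\varphi^{k_1}$ and the following
property. For every cube $\mathcal C\subset\R^L/\Z^L$ of side at most
$\varphi^{-w}$, there is a subspace $V_{\mathcal C}\subset\C^Y$ of dimension
$O(N_J)$ such that
\[
\bigl(f(x+qs)\bigr)_{0\leq s<Y}\in V_{\mathcal C}
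\]
for every $J$-function $f$ and every integer $x\geq0$ with
$x\bv\in\mathcal C$.
\end{proposition}

\begin{proof}
Minkowski's theorem gives a nonzero $\xi\in\Z[\varphi]$ with
$|\xi|_*\leq1/Y$ and $|\xi|\ll Y^{L-1}$. Its norm is a nonzero integer, so we
may assume $\xi\geq1$. Take $q=\lambda_{k_0}(\xi)$, which has the required
size by \eqref{eq:lambda}.

We first locate $u_0:=x-\hi_{k_1}(x)$. Write
$\hi_{k_1}(x)=\lambda_{k_1}(\zeta)$ with $|\zeta|_*\leq C_1$, and put
$t=u_0/(c_h\varphi^{k_1})$. The trace of $\varphi^i\zeta$ is an integer, so
the coordinates of $x\bv$ are congruent modulo $1$ to
\[
\varphi^it-\sum_\gamma\gamma^i\zeta^{(\gamma)}+O(\varphi^{-k_1})
\qquad(0\leq i<L).
\]
These numbers are bounded, so only $O(1)$ lifts of $\mathcal C$ are relevant.
Inverting a Vandermonde matrix shows that $u_0$ lies in a union of $O(1)$
intervals of length $O(\varphi^{k_0})$, which depends only on $\mathcal C$.

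The progression lies in a fixed number of consecutive $k_1$-intervals,
beginning with that of $x$. Call the list of their states the \emph{type} of
$x$. There are $O(1)$ types. Let $\mathcal T$ be the set of starting points of
the $k_0$-intervals inside these intervals, measured from $\hi_{k_1}(x)$. It
depends only on the type.

Let $c_s$ be the largest element of $\mathcal T$ not exceeding $u_0+qs$. Give
$s$ the following label: the number $c_s-qs$, the index of the $k_1$-interval
containing $x+qs$, the state of $x+qs$ at $k_0$, and its digits in
$J\cap(k_0,k_1]$. The labels are determined by the type and the sequence
$(c_s)$. The offset of $x+qs$ in its $k_0$-interval is $u_0-(c_s-qs)$. Hence
two indices with the same label give the same digits outside the window and
the same digits in $J$, and so the same value of $f$.

Since $|s\xi|_*\leq1$, we have $\mathcal T-qs\subset\mathcal M_{k_0}$ for
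$0\leq s<Y$. Lemma~\ref{lem:meyer} now applies twice. First, $c_s-qs$ is
within $O(\varphi^{k_0})$ of $u_0$, so it takes $O(1)$ values, and there are
$O(N_J)$ labels. Second, as $u_0$ increases with the type fixed, the sequence
$(c_s)$ changes only when $u_0$ reaches a point of $\mathcal M_{k_0}$. Thus
only $O(1)$ sequences are compatible with $\mathcal C$.

Let $V_{\mathcal C}$ be spanned by the indicator vectors of the label classes,
over all types and all compatible sequences.
\end{proof}

\section{Twisted correlations}\label{sec:twisted}

The subspaces of Proposition~\ref{prop:rank} vary with $x\bv$. We now show
that the sequences arising in a decomposition of the primes do not detect this
variation.

In this section and the next, we fix $0<\delta\leq10^{-3}$, and then $\eta>0$
sufficiently small in terms of $h$ and $\delta$. The number $X$ is large, and
the window satisfies
\begin{equation}\label{eq:window}
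X^\delta\leq\varphi^{k_0}<\varphi^{k_1}\leq X^{1-\delta},\qquad
w=\lfloor\eta\log_\varphi X\rfloor .
\end{equation}
Constants in exponents $O(\eta)$ depend only on $h$. If
$\br\in\Z^L\setminus\{0\}$ has size $X^{O(\eta)}$, then
$\sum r_i\varphi^i$ is a nonzero algebraic integer. Taking its norm gives
$|\br\cdot\bv|=\varphi^{-k_1}X^{O(\eta)}$. Consequently
\begin{equation}\label{eq:freq}
X^{-1+\delta/2}\leq|\br\cdot\bv|\,X^{O(\eta)}\leq X^{-\delta/2}.
\end{equation}

\subsection{Kernels and three types of sequences}

A \emph{kernel of range} $D$, where $1\leq D\leq X^{3\eta}$, is a function
\[
\kappa(\bz,d)=\sum_{|\br|\leq X^{2\eta}}\widehat\kappa(\br,d)\,\e(\br\cdot\bz)
\qquad(\bz\in\R^L/\Z^L,\ d\in\Z)
\]
that vanishes for $|d|>D$. It is \emph{centred} if $\widehat\kappa(0,d)=0$ for
all $d$. We put
\[
\|\kappa\|_2^2=\sum_{\br,d}|\widehat\kappa(\br,d)|^2,\qquad
C_\kappa(g)=\sum_{y,d}g(y)\overline{g(y+qd)}\,\kappa(y\bv,d).
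\]
For $1\leq\ell\leq D$, the frequencies $\ell\br\cdot\bv$ are
$\ell/X$-separated modulo $1$, by \eqref{eq:freq}. The large sieve gives
\begin{equation}\label{eq:mean}
\sum_{y\ll X,\ \ell\mid y}|\kappa(y\bv,d)|^2
\ll\frac X\ell\sum_\br|\widehat\kappa(\br,d)|^2 .
\end{equation}

We consider the following sequences, with coefficients
$\alpha_m,\beta_n\ll X^{o(1)}$.
\begin{itemize}
\item[(I)] $g(y)=W(y)\sum_{m\mid y,\ m\leq X^{\delta/5}}\alpha_m$, where $W$
is supported on $y\asymp X$ and has total variation $X^{o(1)}$.
\item[(II)] $g(y)=\sum_{mn=y}\alpha_m\beta_n$, summed over $M<m\leq2M$,
$N<n\leq2N$ and $(m,q)=1$, where $MN\asymp X$ and
$X^{\delta/10}\leq M\leq X^{1/2-\delta/2}$.
\item[(III)] $g(y)=W(y/X)\sum_{m\mid y,\ M<m\leq2M}\alpha_m$, where
$M\leq X^{1/2+2\delta}$ and $W\in C_c^\infty(0,\infty)$ is fixed and real.
This type is allowed only if $\varphi^{k_1}\geq X^{1-2\delta}$.
\end{itemize}

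\begin{proposition}\label{prop:twisted}
Let $\kappa$ be a centred kernel of range $D$ with $\|\kappa\|_2\ll1$. If $g$
is of type \textup{(I)}, \textup{(II)} or \textup{(III)}, then
\[
C_\kappa(g)\ll X^{1+o(1)}D^{1/4}\|\kappa\|_2+X^{1-\delta/100}.
\]
\end{proposition}

The terms with $d=0$ contribute $\ll X^{1+o(1)}\|\kappa\|_2$ by
\eqref{eq:mean}. In the proof we may therefore assume $\kappa(\cdot,0)=0$.

\begin{proof}[Proof for types \textup{(I)} and \textup{(III)}]
There are $X^{O(\eta)}$ pairs $(\br,d)$. It suffices to prove, for
$\vartheta=\br\cdot\bv$ with $\br\neq0$ and for $d\neq0$, that
\begin{equation}\label{eq:single}
\sum_yg(y)\overline{g(y+qd)}\,\e(\vartheta y)\ll X^{1-\delta/2+o(1)} .
\end{equation}
In type (I), each pair $m,m'$ restricts $y$ to at most one class modulo
$[m,m']$, and $[m,m']|\vartheta|\leq\frac12$. Partial summation bounds the sum
by $X^{o(1)}\sum_{m,m'}([m,m']|\vartheta|)^{-1}$, which suffices by
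\eqref{eq:freq}.

In type (III) we use the following case of a theorem of Bettin and Chandee
\cite[Corollary~1]{BC}. Let $\Delta\neq0$, and let
$\alpha,\alpha'\ll X^{o(1)}$ be supported on $(M,2M]$. Let $V_1,V_2$ be
supported on numbers of size $X/M$, with $V_i^{(j)}\ll_j(BM/X)^j$ for some
$B>1$ and all $j\geq0$. Then
\begin{multline*}
\sum_{m'n'-mn=\Delta}\alpha_m\alpha'_{m'}V_1(n)V_2(n')\\
=\sum_{(m,m')\mid\Delta}\frac{\alpha_m\alpha'_{m'}}{[m,m']}
\int V_1\Bigl(\frac ym\Bigr)V_2\Bigl(\frac{y+\Delta}{m'}\Bigr)dy
+O\bigl(B^{3/2}M^{39/20}X^{o(1)}\bigr).
\end{multline*}
Here $X^{\delta/2}\leq|\vartheta|X\leq X^{3\delta}$. Insert redundant smooth
cutoffs $n,n'\asymp X/M$, and separate the variables in
$W(mn/X)\e(\vartheta mn)$ and $W(m'n'/X)$ by Mellin inversion. The first
transform is bounded, the second is integrable, and both are negligible beyond
height $B=X^{4\delta}$. The total error is therefore
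\[
\ll B^{5/2}M^{39/20}X^{o(1)}\ll X^{39/40+14\delta}\leq X^{0.99}.
\]
The main terms recombine into $O(X^{o(1)})$ times
$\int W(y/X)W((y+qd)/X)\e(\vartheta y)\,dy$. This integral is negligible, by
repeated integration by parts. Hence \eqref{eq:single} holds.
\end{proof}

\subsection{Four-cycles in the determinant graph}

For type (II) we cannot treat the pairs $(\br,d)$ separately. We need the
following form of Weyl's inequality.

\begin{lemma}\label{lem:weyl}
Let $M,N$ be as in \textup{(II)}. Let $\Theta$ be a real quadratic polynomial
whose leading coefficient satisfies
$X^{-1+\delta/2}\leq|\vartheta|\leq X^{-\delta/2}$. Then
\[
\sum_{M<m\leq2M}\min\bigl(N/M,\|\Theta(m)\|^{-1}\bigr)\ll NX^{-\delta/20+o(1)}.
\]
\end{lemma}

\begin{proof}
Put $T=\lfloor X^{-\delta/10}N/M\rfloor$. The terms with
$\|\Theta(m)\|>1/(2T)$ are acceptable. By the Fej\'er kernel, the proportion
$\varrho$ of the remaining $m$ is
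$\ll(TM)^{-1}\sum_{|t|<T}|\sum_m\e(t\Theta(m))|$. Cauchy's inequality and one
differencing give
\[
\varrho^2\ll\frac1{TM^2}\sum_{|t|<T}\sum_{|j|\leq M}
\min\bigl(M,\|2tj\vartheta\|^{-1}\bigr)
\ll X^{o(1)}\Bigl(\frac1T+\frac1M+|\vartheta|+\frac1{TM^2|\vartheta|}\Bigr).
\]
In the last step we grouped the terms by $u=2tj$ and used
\[
\sum_{1\leq u\leq U}\min(M,\|u\vartheta\|^{-1})
\ll(U|\vartheta|+1)(M+|\vartheta|^{-1}\log X).
\]
Thus $\varrho^2\ll X^{-\delta/10+o(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:twisted} for type \textup{(II)}]
Let $\mathcal B$ be the set of integer vectors $P=(m_P,n_P)$ in
$(M,2M]\times(N,2N]$ with $(m_P,q)=1$. Put
\[
[P,P']=m_{P'}n_P-m_Pn_{P'},\qquad
\mathcal K(P,P')=\kappa\bigl(m_Pn_{P'}\bv,[P,P']/q\bigr)
\]
if $[P,P']=qd$ with $0<|d|\leq D$. In this case we call $P$ and $P'$
\emph{adjacent}; otherwise we put $\mathcal K(P,P')=0$.

Write $y=mn$ and $y+qd=m'n'$, and pair the variables as $P=(m,n')$ and
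$P'=(m',n)$. The coefficients then split into a function of $P$ times a
function of $P'$. Cauchy's inequality in $P$ gives
\begin{equation}\label{eq:cs}
|C_\kappa(g)|^2\ll X^{1+o(1)}\sum_{P_3,P_4\in\mathcal B}
\Bigl|\sum_{P\in\mathcal B}\mathcal K(P,P_3)\overline{\mathcal K(P,P_4)}\Bigr|.
\end{equation}

We shall use three observations. First, for each integer $\Delta$ there are
at most $X^{1+o(1)}$ pairs with $[P,P']=\Delta$. Second, if $[P,P']=qd$, then
the greatest common divisor of the coordinates of either vector divides $d$,
because it is coprime to $q$. Third, adjacent vectors have the same ratio
$n/m$ modulo $q$.

\emph{Parallel pairs.} If the coordinates of $P_3$ have greatest common
divisor $\ell$, then $O(\ell)$ vectors of $\mathcal B$ are parallel to $P_3$.
Moreover $\ell$ divides both $d$ and $y=m_Pn_{P_3}$. By
$2|ab|\leq|a|^2+|b|^2$ and \eqref{eq:mean}, parallel pairs contribute to the
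sum in \eqref{eq:cs} at most
\begin{equation}\label{eq:parallel}
X^{o(1)}\sum_{d\neq0}\sum_{\ell\mid d}\ell\sum_{y\ll X,\ \ell\mid y}
|\kappa(y\bv,d)|^2\ll X^{1+o(1)}\|\kappa\|_2^2 .
\end{equation}

\emph{Reduction to cycles.} We have the identity
\begin{equation}\label{eq:cramer}
[P_3,P_4]\,P=[P,P_4]\,P_3-[P,P_3]\,P_4 .
\end{equation}
If $P_3,P_4$ are not parallel and have a common neighbour, it follows that
$[P_3,P_4]=qd_{34}$ with $0<|d_{34}|\leq4D$. There are $\ll X^{1+o(1)}D$ such
pairs. Their contribution to the sum in \eqref{eq:cs} is therefore
$\ll(X^{1+o(1)}D\,\Sigma)^{1/2}$, where
\[
\Sigma=\sum_{P_3\nparallel P_4}\ \sum_{P_1,P_2}
\mathcal K(P_1,P_3)\overline{\mathcal K(P_1,P_4)}\,
\overline{\mathcal K(P_2,P_3)}\mathcal K(P_2,P_4).
\]
In view of \eqref{eq:cs} and \eqref{eq:parallel}, it suffices to prove
\begin{equation}\label{eq:cycles}
\Sigma\ll X^{1+o(1)}\|\kappa\|_2^4+X^{1-\delta/20+O(\eta)} .
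\end{equation}

Write $P_i=(m_i,n_i)$ and $[P_i,P_j]=qd_{ij}$. From now on $i\in\{1,2\}$ and
$j\in\{3,4\}$. Expand the four kernels in Fourier series. A term is a product
of four coefficients $\widehat\kappa(\pm\br_{ij},d_{ij})$ or their conjugates,
multiplied by
\begin{equation}\label{eq:phase}
\e\Bigl(\sum_{i,j}(\br_{ij}\cdot\bv)\,m_in_j\Bigr).
\end{equation}
All the $\br_{ij}$ and $d_{ij}$ are nonzero. Call the term \emph{resonant} if
\begin{equation}\label{eq:resonant}
d_{14}\br_{13}+d_{24}\br_{23}=0\qquad\text{and}\qquad
d_{13}\br_{14}+d_{23}\br_{24}=0 .
\end{equation}

\emph{Non-resonant terms.} Fix the $\br_{ij}$, the $d_{ij}$ and $d_{34}$, in
one of $X^{O(\eta)}$ ways. By \eqref{eq:cramer},
$P_i=(d_{i4}P_3-d_{i3}P_4)/d_{34}$. The shear $(m,n)\mapsto(m,n+tm)$ with
$t\in\Z$, applied to all four vectors, preserves the determinants, the
integrality and the conditions $(m,q)=1$.

For fixed $m_3,m_4$, the solutions $(n_3,n_4)$ of $[P_3,P_4]=qd_{34}$ form at
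most $(m_3,m_4)$ orbits of the shear, and solutions exist only if
$(m_3,m_4)\mid d_{34}$. On each orbit, the $t$ for which all four vectors lie
in $\mathcal B$ form an interval of length $O(N/M)$. The phase in
\eqref{eq:phase} is linear in $t$, with slope
\[
\Theta(m_3,m_4)=\sum_{i,j}(\br_{ij}\cdot\bv)\,
\frac{d_{i4}m_3-d_{i3}m_4}{d_{34}}\,m_j .
\]
The coefficients of $m_3^2$ and $m_4^2$ in $\Theta$ are the scalar products of
$\pm\bv/d_{34}$ with the two vectors in \eqref{eq:resonant}. One of these
vectors is nonzero. By \eqref{eq:freq}, Lemma~\ref{lem:weyl} applies in the
corresponding variable. The sum of \eqref{eq:phase} over the cycles is
\[
\ll D\sum_{m_3,m_4}\min\bigl(N/M,\|\Theta(m_3,m_4)\|^{-1}\bigr)
\ll DX^{1-\delta/20+o(1)}.
\]
This gives the second term of \eqref{eq:cycles}.

\emph{Resonant terms.} We claim that at most $X^{1+o(1)}$ cycles have given
values of the four $d_{ij}$. The number $d_{12}=[P_1,P_2]/q$ is an integer, and
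\[
d_{12}d_{34}=d_{13}d_{24}-d_{14}d_{23}.
\]
If the right side is nonzero, there are $X^{o(1)}$ choices for $d_{34}$, then
$X^{1+o(1)}$ for $(P_3,P_4)$, and these determine the cycle. If it is zero,
then $P_2=(d_{23}/d_{13})P_1$. For each $\ell\mid d_{13}$ there are
$O(X/\ell^2)$ vectors $P_1$ whose coordinates have greatest common divisor
$\ell$. Each of $P_3,P_4$ then lies on a given line parallel to $P_1$, and has
$O(\ell)$ choices. This proves the claim.

It remains to sum the coefficients subject to \eqref{eq:resonant}. Suppose
that $(\br_{13},d_{13})$ and $(\br_{14},d_{14})$ are given. Then the nonzero
integer vectors $d_{24}\br_{23}$ and $d_{23}\br_{24}$ are known, which leaves
$X^{o(1)}$ choices for $(\br_{23},d_{23})$ and $(\br_{24},d_{24})$. The same
holds with the indices $1$ and $2$ exchanged. Apply $2|ab|\leq|a|^2+|b|^2$,
where $a$ and $b$ are the products of the coefficients with $i=1$ and $i=2$.
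The sum of the absolute values of the resonant coefficients is then
$\ll X^{o(1)}\|\kappa\|_2^4$. This proves \eqref{eq:cycles}.
\end{proof}

\section{From the primes to a sieve model}\label{sec:model}

We now combine Sections~\ref{sec:digits} and~\ref{sec:twisted} with
Theorem~\ref{thm:RH}. Let $c_m$ be the Ramanujan sum. Following Heath-Brown
\cite{HB}, we use the model
\[
\Lambda_Q(n)=\sum_{m\leq Q}\frac{\mu(m)}{\phi(m)}c_m(n).
\]
In this section $X^{\delta/10}\leq Q\leq X^{\delta/5}$. Expanding $c_m$ shows
that $\Lambda_Q(n)=\sum_{m\mid n,\,m\leq Q}\alpha_m$ with
$\alpha_m\ll X^{o(1)}$.

Type (II) excludes two factors of nearly equal size, so we keep track of them
separately. Put $\mathcal I=(X/2,3X]$, $z=X^{1/2-\delta}$, $Z=4X/z$, and
\[
E(y)=\sum_{pp'=y,\ z<p,p'\leq Z}\log p,\qquad
\omega(y)=\int_z^{y/z}\frac{du}{u\log(y/u)}=\log\frac{\log(y/z)}{\log z}.
\]
On $\mathcal I$ we have, with absolute constants,
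\begin{equation}\label{eq:small}
0\leq\omega\ll\delta,\qquad\omega'\ll1/X,\qquad
\sum_{y\in\mathcal I}E(y)\ll\delta X ,
\end{equation}
the last by the estimates of Chebyshev and Mertens. Define
\[
g_1=\bigl(\Lambda+E-(1+\omega)\Lambda_Q\bigr)\one_{\mathcal I},\qquad
g_2=(\Lambda-\Lambda_Q)\one_{\mathcal I}.
\]

\begin{proposition}\label{prop:model}
Let $\varepsilon>0$, suppose that $N_J\leq Y^{1/2-\varepsilon}$, and let $f$ be
a $J$-function. Then
\[
\sum_{X<n\leq2X}g_1(n)f(n)\ll X^{1-c}
\]
for some $c=c(h,\delta,\eta,\varepsilon)>0$. If
$\varphi^{k_1}\geq X^{1-2\delta}$, the same holds for $g_2$.
\end{proposition}

The proof needs a variance estimate and a decomposition.

\subsection{Variance in short progressions}

\begin{lemma}\label{lem:variance}
Let $g\in\{g_1,g_2\}$, and let $s,T$ be positive integers with $T\leq X^\eta$
and $sT\ll X^{1-\delta}$. Then
\[
\sum_x\Bigl|\sum_{0\leq j<T}g(x+sj)\Bigr|^2\ll X^{1+o(1)}T .
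\]
\end{lemma}

\begin{proof}
We follow the classical argument of \cite{Pr,SV}. It suffices to treat
$G-\omega_G\Lambda_Q$, where $(G,\omega_G)$ is $(\Lambda,1)$ or $(E,\omega)$.
At a cost $O(X)$ we may ignore the $x$ within $O(sT)$ of an endpoint of
$\mathcal I$, the proper prime powers, and the multiples of primes $p>z$
dividing $s$. At the same cost we may treat $\omega_G$ as constant over a
distance $O(sT)$.

Theorem~\ref{thm:RH}, the explicit formula and partial summation give
\begin{equation}\label{eq:grh}
\sum_{u_1<p\leq u_2}\frac{\chi(p)(\log p)^j}{p^{1/2+it}}
=\one_{\chi=\chi_0}\int_{u_1}^{u_2}\frac{(\log u)^{j-1}}{u^{1/2+it}}\,du
+O(\mathcal L^{4})
\end{equation}
for $\chi\bmod s$, $j\in\{0,1\}$ and $2\leq u_1<u_2\leq4X$, where
$\mathcal L=\log(X(2+|t|))$; see \cite[Section~5.7]{IK}.

For $G=\Lambda$, restrict $G$ to the primes of $\mathcal I$ and let $\nu$ be
Lebesgue measure on $\mathcal I$. For $G=E$, let $\nu$ be the multiplicative
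convolution of $du$ and $du/\log u$ on $(z,Z]$. In both cases $\nu$ has
density $\omega_G$ on $\mathcal I$. For $(a,s)=1$, let $\nu_a$ consist of the
point masses $G(n)$ at the integers $n\equiv a\pmod s$, minus $\nu/\phi(s)$.
Applying \eqref{eq:grh}, to each factor when $G=E$, we get
\[
\sum_a\chi(a)\int u^{-1/2-it}\,d\nu_a(u)
\ll\mathcal L^{8}\Bigl(1+\one_{\chi=\chi_0}\frac{Z^{1/2}}{1+|t|}\Bigr).
\]
For $r\asymp sT/X$, orthogonality and Plancherel's theorem for the Mellin
transform now give
\[
\sum_a\int_0^\infty\bigl|\nu_a\bigl((x,xe^r]\bigr)\bigr|^2\frac{dx}{x^2}
\ll X^{o(1)}\bigl(r+r^2Z/s\bigr)\ll X^{o(1)}r,
\]
because the relevant multiplier is $O(\min(r,|t|^{-1}))$.

Write $(x,x+sT]$ as the difference of $(x,x+u]$ and $(x+sT,x+u]$, and average
over $2sT\leq u\leq3sT$. A change of variables yields
\[
\sum_a\int_{x\asymp X}\bigl|\nu_a\bigl((x,x+sT]\bigr)\bigr|^2dx\ll X^{1+o(1)}sT.
\]
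Each progression of $T$ terms is counted for a set of $x$ of length $s$. This
proves the required bound with $\Lambda_Q(n)$ replaced by
\[
\frac s{\phi(s)}\one_{(n,s)=1}=\sum_{m\mid s}\frac{\mu(m)}{\phi(m)}c_m(n).
\]

It remains to compare the two models. The terms with $m\mid s$ and $m>Q$ have
period $s$ and mean square at most
$\sum_{m\mid s,\,m>Q}1/\phi(m)\ll X^{o(1)}/Q$. They are acceptable since
$T\leq Q$. By the large sieve, the terms with $m\leq Q$ and $m\nmid s$
contribute
\[
\ll X\sum_{m\leq Q,\ m\nmid s}\frac1{\phi(m)^2}
\sum_{\substack{a\bmod m\\(a,m)=1}}\min\bigl(T,\|as/m\|^{-1}\bigr)^2
\ll X\sum_{m\leq Q}\frac{mT}{\phi(m)^2}\ll X^{1+o(1)}T.\qedhere
\]
\end{proof}

\subsection{The decomposition}

Say that $g$ is of type (0) if $\|g\|_2^2\ll X^{1-\delta/20}$. A
\emph{combination} means a sum or integral whose coefficients have total
absolute mass $X^{o(1)}$.

\begin{lemma}\label{lem:decomp}
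On $\mathcal I$, the sequence $g_1$ is a combination of sequences of types
\textup{(0)}, \textup{(I)} and \textup{(II)}. If
$\varphi^{k_1}\geq X^{1-2\delta}$, then $g_2$ is a combination of these and
sequences of type \textup{(III)}.
\end{lemma}

\begin{proof}
The terms involving $\Lambda_Q$ are of type (I). Let $\rho$ be the indicator
of the integers with no prime factor up to $z$. Since $z^3>3X$, we have on
$\mathcal I$
\begin{equation}\label{eq:rough}
\Lambda(y)+E(y)=\rho(y)\log y,\qquad
E(y)=\sum_{p\mid y,\ z<p\leq Z}\rho(y/p)\log p .
\end{equation}
The first identity fails only at $O(X^{1/2})$ prime powers, which give a term
of type (0).

Write $\rho(y)=\sum_{\ell u\mid y}\mu(\ell)\mu(u)$, where $\ell\mid q$,
$(u,q)=1$, and all prime factors of $\ell u$ are at most $z$. Put
$U=X^{\delta/10}$. The terms with $\ell>U$ are supported on multiples of large
divisors of $q$, and are of type (0). The terms with $\ell,u\leq U$ are of
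type (I).

In the remaining terms write $u=mu'$, where $m$ is obtained by multiplying the
prime factors of $u$ in increasing order until the product exceeds $U$. Then
$U<m\leq Uz$ and $(m,q)=1$. The only condition linking $m$ and $u'$ is that the
largest prime factor of $m$ be less than the least prime factor of $u'$, the
latter being read as $\lfloor z\rfloor+1$ if $u'=1$. An inequality between two
integers up to $X$ can be separated by a Fourier integral of mass
$O(\log X)$. After dyadic subdivision we obtain sequences of type (II).

Multiplication by $\log y=\log m+\log n$ preserves combinations of these
types. This proves the assertion for $g_1$. For $g_2$, insert the same
decomposition into the second identity of \eqref{eq:rough}. The terms with
$\ell>U$ remain of type (0). In the terms of type (II), the prime $p$ is
absorbed into $\beta$. The other terms have divisors $p\ell u\leq ZU^2$, and
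are of type (III) after dyadic subdivision, with $W=1$ on $[\frac12,3]$.
\end{proof}

\subsection{The quadratic form}

\begin{proof}[Proof of Proposition~\ref{prop:model}]
For a sequence $g$ on $\Z$, put $g_{[x]}=(g(x+qs))_{0\leq s<Y}$. Let $F_x$ be
$f_{[x]}$ if $X<x\leq2X-qY$, and $0$ otherwise. The function
$f^*(n)=Y^{-1}\sum_sF_{n-qs}(s)$ is bounded by $1$ and supported in $(X,2X]$.
It equals $f$ there except at $O(X^{1-\delta})$ points. Since $\overline f$ is
also a $J$-function, it suffices to bound
$\langle g,f^*\rangle=\sum_ng(n)\overline{f^*(n)}$ for $g=g_1$ or $g_2$.

\emph{The form.} Divide the torus into cubes $\mathcal C$ of side
$1/\lceil\varphi^w\rceil$. Products of Fej\'er kernels give non-negative
trigonometric polynomials $\psi_{\mathcal C}$, of degree at most $\varphi^w$
in each variable, with $\psi_{\mathcal C}\geq1$ on $\mathcal C$ and
$\sum_{\mathcal C}\psi_{\mathcal C}\leq C_2$ for a constant $C_2$. Let
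$\Pi_{\mathcal C}$ be the orthogonal projection onto $V_{\mathcal C}$, and put
\[
\Pi(\bz)=\sum_{\mathcal C}\psi_{\mathcal C}(\bz)\Pi_{\mathcal C},\qquad
\mathcal Q(g)=\frac1Y\sum_x\langle\Pi(x\bv)g_{[x]},g_{[x]}\rangle .
\]
The matrix $\Pi(\bz)$ is positive semidefinite, of norm at most $C_2$ and of
trace $O(N_J)$. We have
$\langle g,f^*\rangle=Y^{-1}\sum_x\langle g_{[x]},F_x\rangle$. Hence
Proposition~\ref{prop:rank} and Cauchy's inequality give, for every finitely
supported $g$,
\begin{equation}\label{eq:dual}
|\langle g,f^*\rangle|^2\ll X\mathcal Q(g),\qquad \mathcal Q(g)\ll\|g\|_2^2 .
\end{equation}

Expanding the form gives $\mathcal Q=C_\kappa$, where
\[
\kappa(\bz,d)=\frac1Y\sum_s\Pi(\bz-qs\bv)_{s+d,\,s}.
\]
This kernel has range $Y$. By Cauchy's inequality and translation invariance,
\begin{equation}\label{eq:hs}
\|\kappa\|_2^2\leq\frac1Y\int\operatorname{tr}\bigl(\Pi(\bz)^2\bigr)\,d\bz
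\ll\frac{N_J}Y .
\end{equation}

\emph{The mean kernel.} Put $\widehat g(t)=\sum_yg(y)\e(-ty)$. The terms of
$\mathcal Q(g)$ with $\br=0$ sum to $\int_0^1K(qt)|\widehat g(t)|^2dt$, where
\[
K(\theta)=\frac1Y\int\langle\Pi(\bz)\mathbf e_\theta,\mathbf e_\theta\rangle\,d\bz,
\qquad\mathbf e_\theta=(\e(\theta s))_{0\leq s<Y}.
\]
Thus $K$ is a trigonometric polynomial of degree less than $Y$, with
$0\leq K\leq C_2$ and $\int K\ll N_J/Y$. For $g=g_1$ or $g_2$ we claim that
\begin{equation}\label{eq:meanbound}
\int_0^1K(qt)|\widehat g(t)|^2dt\ll X^{1+o(1)}N_JY^{-1/2}
\leq X^{1+o(1)}Y^{-\varepsilon}.
\end{equation}

Let $\mathcal F_n$ be the Fej\'er kernel with coefficients $(1-|d|/n)_+$. Then
$K=K*(2\mathcal F_{2Y}-\mathcal F_Y)\leq2K*\mathcal F_{2Y}$. It therefore
suffices to show, for every $\theta$, that
\begin{equation}\label{eq:arc}
\sum_x\Bigl|\sum_{0\leq j<2Y}\e(\theta j)g(x+qj)\Bigr|^2\ll X^{1+o(1)}Y^{3/2}.
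\end{equation}
Choose $1\leq b\leq Y^{1/2}$ with $\|b\theta\|\leq Y^{-1/2}$. Split the range
of $j$ into $O(Y^{1/2})$ progressions of difference $b$ with at most $Y^{1/2}$
terms. On each of them $\e(\theta j)$ has bounded variation. By partial
summation and Lemma~\ref{lem:variance} with $s=qb$, each contributes
$O(X^{1/2+o(1)}Y^{1/4})$ to the $\ell^2$ norm in $x$. This proves
\eqref{eq:arc} and \eqref{eq:meanbound}.

\emph{Removing the large values of $K$.} The bound \eqref{eq:meanbound} need
not hold for the separate pieces in Lemma~\ref{lem:decomp}. We therefore
apply a multiplier before decomposing. Put
\[
\sigma=\lfloor Y^{\varepsilon/2}\rfloor,\qquad
B(\theta)=(1-K(\theta)/C_2)^\sigma=\sum_{|j|\leq\sigma Y}b_j\e(j\theta),
\]
and let $(Bg)(y)=\sum_jb_jg(y+qj)$. We have $0\leq B\leq1$,
$(1-B)^2\ll\sigma K$ and $KB^2\ll1/\sigma$. By \eqref{eq:meanbound},
\begin{equation}\label{eq:first}
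|\langle g-Bg,f^*\rangle|^2\ll X\|g-Bg\|_2^2\ll X^{2+o(1)}Y^{-\varepsilon/2}.
\end{equation}

The remaining term is $\langle Bg,f^*\rangle=\langle g,Bf^*\rangle$, and
$Bf^*$ is supported in $\mathcal I$. By Lemma~\ref{lem:decomp} and
\eqref{eq:dual}, it suffices to save a power of $X$ in $\mathcal Q(Bg')$ for
$g'$ of one of the four types. For type (0) this follows from \eqref{eq:dual}.

In general $\mathcal Q(Bg')=C_{\kappa'}(g')$, where
\[
\widehat{\kappa'}(\br,d)=\sum_{j,j'}b_j\,\e(-jq\,\br\cdot\bv)\,
\overline{b_{j'}}\,\widehat\kappa(\br,d+j-j').
\]
This kernel has range $D=(2\sigma+1)Y$. For each $\br$ it arises from two
convolutions whose multipliers are bounded by $1$, so
$\|\kappa'\|_2\leq\|\kappa\|_2$. The terms with $\br=0$ give
\[
\int_0^1K(qt)B(qt)^2|\widehat{g'}(t)|^2dt\ll X^{1+o(1)}/\sigma .
\]
By Proposition~\ref{prop:twisted} and \eqref{eq:hs}, the other terms give
\[
\ll X^{1+o(1)}(\sigma Y)^{1/4}(N_J/Y)^{1/2}+X^{1-\delta/100}
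\ll X^{1+o(1)}Y^{-3\varepsilon/8}+X^{1-\delta/100}.
\]
Since $Y\asymp X^{\eta/L}$, these bounds and \eqref{eq:first} complete the
proof.
\end{proof}

\section{Local densities}\label{sec:local}

Section~\ref{sec:model} replaces the primes by $\Lambda_Q$. We now show that
only the moduli dividing $h_L$ affect the digits. Their contribution to
$\Lambda_Q$ is
\[
\Lambda_0(n):=\frac{h_L}{\phi(h_L)}\one_{(n,h_L)=1}.
\]
Running the recurrence backwards to $H_1=1$ shows that
\begin{equation}\label{eq:coprime}
\text{a prime dividing $L$ consecutive weights $H_j$ divides $h_L$.}
\end{equation}

\subsection{Cells and a large sieve}

Fix disjoint windows in $[1,k]$, each of length at least $2L$. Given
$n<H_{k+1}$ and a window $(i,i+w]$, let $i'$ and $i''$ be the least and
greatest cuts of $n$ in $[i,i+w]$. Then $i''-i'>w-2L$. Replacing the digits in
$(i',i'']$ by any word of $\mathcal W_{i''-i'}$ leaves $i'$ and $i''$
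unchanged. Doing this independently in every window produces the \emph{cell}
of $n$. The cells partition $[0,H_{k+1})$.

\begin{lemma}\label{lem:count}
There is a constant $C_3$ such that a pattern on $J\subset[1,m]$ occurring in
some word of $\mathcal W_m$ occurs in at least $\varphi^mC_3^{-|J|-1}$ of them.
\end{lemma}

\begin{proof}
Take as windows the components of $[1,m]\setminus J$ of length at least $2L$.
The pattern is constant on cells, and $|\mathcal W_j|\gg\varphi^j$.
\end{proof}

For a word $u=(u_1,u_2,\dots)$, put $\zeta_u=\sum u_j\varphi^{j-1}$. When $u$
is placed above position $i$, its value is $\lambda_i(\zeta_u)$. Let
$\mathcal R(R)$ be the set of reduced fractions $a/m$ modulo $1$ with
$R<m\leq2R$ and $(m,h_L)=1$.

\begin{lemma}\label{lem:sieve}
Let $R\geq1$ and $w=\lceil2L\log_\varphi R\rceil+C_4$, where $C_4$ is a large
integer depending on $h$. For $w'\leq w$, $i\geq0$ and any complex $b_u$,
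\[
\sum_{\theta\in\mathcal R(R)}\Bigl|\sum_{u\in\mathcal W_{w'}}
b_u\,\e(\theta\lambda_i(\zeta_u))\Bigr|^2\ll\varphi^w\sum_u|b_u|^2 .
\]
\end{lemma}

\begin{proof}
The $\zeta_u$ are distinct, and satisfy $|\zeta_u|\ll\varphi^w$ and
$|\zeta_u|_*\ll1$. Choose a Schwartz function $\Phi\geq0$ on
$\mathbb Q(\varphi)\otimes\R$ that is at least $1$ on this region and has
integral $O(\varphi^w)$. We may arrange that its Fourier transform for the
trace pairing is supported where $|\xi|\leq\varphi^{-w}$ and $|\xi|_*\leq1$.
By duality it suffices to show that
\[
\sum_{\zeta\in\Z[\varphi]}\Phi(\zeta)\,\e\bigl((\theta-\theta')\lambda_i(\zeta)\bigr)
\]
is $O(\varphi^w)$ for $\theta=\theta'$ and vanishes for distinct
$\theta,\theta'\in\mathcal R(R)$.

Let $\mathfrak d$ be the dual lattice of $\Z[\varphi]$, and let $m,m'$ be the
denominators of $\theta,\theta'$. The linear form in the exponential is
$\operatorname{Tr}(\xi_0\zeta)$ for some $\xi_0\in(mm')^{-1}\mathfrak d$. By
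\eqref{eq:coprime}, $\xi_0\in\mathfrak d$ only if $\theta=\theta'$. A nonzero
element of $(mm')^{-1}\mathfrak d$ has norm $\gg R^{-2L}$ in absolute value,
so it lies outside the support of $\widehat\Phi$ when $C_4$ is large. Poisson
summation gives the result.
\end{proof}

\subsection{Evaluation of the model}

Suppose that \eqref{eq:sparse} holds and that $w\leq\varepsilon|I|/2$. Among
$\lfloor|I|/w\rfloor$ disjoint windows of length $w$ in $I$, take the two that
contain the fewest positions of $J$. Each contains at most
$|J\cap I|/(|I|/w-2)\leq(\theta_h-\varepsilon/2)w$ of them. Since
$A\geq\varphi$, each of these two windows $I_0$ satisfies
\begin{equation}\label{eq:pigeon}
A^{|J\cap I_0|}\leq\varphi^{w/(2L)-\varepsilon w/2}.
\end{equation}

\begin{proposition}\label{prop:local}
Let $\gamma_0>0$ be sufficiently small in terms of $h$ and, in case
\textup{(a)}, of $\varepsilon$. Let $h_L\leq Q\leq\varphi^{\gamma_0k}$. The
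following estimates hold uniformly as $k\to\infty$.
\begin{enumerate}
\item[(a)] If $J$ is as in Theorem~\ref{thm:law} and $f$ is a $J$-function,
then $\sum_{n<H_{k+1}}(\Lambda_Q-\Lambda_0)(n)f(n)=o(H_{k+1})$.
\item[(b)] If $|J|\leq\gamma_0k$ and $\mathcal A$ is as in
Theorem~\ref{thm:every}, then
$\sum_{n\in\mathcal A}(\Lambda_Q-\Lambda_0)(n)=o(|\mathcal A|)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a) put $\mathcal N=H_{k+1}$. In case (b) put $f=\one_{\mathcal A}$ and
$\mathcal N=|\mathcal A|$. Let $S(\theta)=\sum_{n<H_{k+1}}f(n)\e(\theta n)$.
Split each squarefree modulus into a divisor of $h_L$ and a part coprime to
$h_L$. It then suffices to prove, for each $\theta_0\in h_L^{-1}\Z/\Z$, that
\begin{equation}\label{eq:major}
\sum_{R=2^j\leq Q}\frac{\log2R}R\sum_{\theta\in\mathcal R(R)}
|S(\theta_0+\theta)|=o(\mathcal N).
\end{equation}
We give a summable bound for the terms, and then show that each fixed term is
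$o(\mathcal N)$.

\emph{Large moduli.} Take $w$ as in Lemma~\ref{lem:sieve} and use two windows
of length $w$. Each cell has $\asymp\varphi^{2w}$ elements. In a cell, fix the
digits at the positions of $J$, and let $\mathcal U_1,\mathcal U_2$ be the
sets of words still allowed in the two windows. The function $f$ is constant
on this part of the cell, and the exponential sum factorizes. By Cauchy's
inequality and Lemma~\ref{lem:sieve}, this part contributes
\begin{equation}\label{eq:part}
\ll\varphi^w\bigl(|\mathcal U_1||\mathcal U_2|\bigr)^{1/2}
\end{equation}
to the inner sum of \eqref{eq:major}.

In case (a), choose the windows as in \eqref{eq:pigeon}. Each carries
$O(R^{1-\varepsilon})$ patterns. Summing \eqref{eq:part} over the patterns by
Cauchy's inequality gives $O(R^{1-\varepsilon}\varphi^{2w})$ per cell. The
inner sum is therefore $O(R^{1-\varepsilon}\mathcal N)$.

In case (b), choose two windows with at most $2\gamma_0w$ positions of $J$
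each. Only one pattern occurs, and Lemma~\ref{lem:count} bounds
\eqref{eq:part} by $O(C_3^{2\gamma_0w}|\mathcal U_1||\mathcal U_2|)$. The
inner sum is therefore $O(R^{1/2}\mathcal N)$.

\emph{Fixed moduli.} Fix $R\geq1$ and $\theta\in\mathcal R(R)$, and put
$\theta_1=\theta_0+\theta$. In case (a) we have $L|J\cap I|\leq|I|/2$. Hence
there are $\gg k$ disjoint windows $(j-L,j+2L]$ whose middle thirds $(j,j+L]$
avoid $J$.

In any cell, the words allowed in such a window include the zero word. They
also include the word with a single digit $1$ at any given position of the
middle third: use the block $(1)$ if $h_1>1$, and $(0,1)$ if $h_1=1$. All these
words have the same pattern on $J$. By \eqref{eq:coprime},
$\theta_1H_i\notin\Z$ for some $i\in(j,j+L]$. So each window satisfies
\[
\sum_{\text{patterns}}\ \Bigl|\sum_{u\text{ with this pattern}}
\e\bigl(\theta_1\lambda_{i'}(\zeta_u)\bigr)\Bigr|
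\leq(1-c')\,|\mathcal W_{i''-i'}|
\]
with $c'=c'(h,R)>0$. Multiplying over the windows and summing over the cells
gives $S(\theta_1)=o(\mathcal N)$.

In case (b) we may take $\gg k$ such windows that avoid $J$ entirely. Then
$\mathcal A$ is a union of cells, and the same argument applies. Dominated
convergence now proves \eqref{eq:major}.
\end{proof}

\section{Digits of primes}\label{sec:proofs}

It remains to choose the window in Proposition~\ref{prop:model} and to insert
the local densities.

\begin{proof}[Proof of Theorem~\ref{thm:law}]
By the prime number theorem, $\Lambda$ differs from $\log H_{k+1}$ times the
indicator of the primes by $o(H_{k+1})$ in $\ell^1[0,H_{k+1})$. It therefore
suffices to prove, uniformly over $J$-functions $f$, that
\begin{equation}\label{eq:goal}
\sum_{n<H_{k+1}}(\Lambda-\Lambda_0)(n)f(n)=o(H_{k+1}).
\end{equation}
Let $\delta$ be small in terms of $h$ and $\varepsilon$. Remove from $I$ the
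positions within $2\delta k$ of either end of $[1,k]$. After halving
$\varepsilon$, the hypotheses still hold. Enlarge $J$ to contain every
position of $[1,k]$ outside $I$, and put $Q=H_{k+1}^{\delta/10}$.

Let $\delta H_{k+1}\leq X\leq H_{k+1}/2$. By \eqref{eq:pigeon}, the interval
$I$ contains a window satisfying \eqref{eq:window} with
$N_J\leq Y^{1/2-\varepsilon/3}$. Proposition~\ref{prop:model} and
\eqref{eq:small} give
\[
\sum_{X<n\leq2X}\Lambda(n)f(n)
=\sum_{X<n\leq2X}(1+\omega(n))\Lambda_Q(n)f(n)+O(\delta X)+o(X).
\]

The highest $2\delta k$ digits locate $n$ in an interval of length
$O(X^{1-\delta})$. Hence $(1+\omega)\one_{(X,2X]}$ is within $O(X^{1-\delta})$
in $\ell^1$ of a function of these digits that is bounded by $2$ and supported
in $\mathcal I$. As $\Lambda_Q\ll X^{o(1)}$ on $\mathcal I$,
Proposition~\ref{prop:local}(a) allows us to replace $\Lambda_Q$ by
$\Lambda_0$ at a cost $o(X)$. Removing $\omega$ then costs $O(\delta X)$.

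Sum over $X=2^{-j}H_{k+1}$ in the above range, and bound the remaining initial
interval trivially. The sum in \eqref{eq:goal} is
$O(\delta H_{k+1})+o(H_{k+1})$, with an implied constant independent of
$\delta$. Letting $\delta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:every}]
Fix $\delta$ small in terms of $h$, fix $\eta$ as in
Section~\ref{sec:twisted}, and put $Q=H_{k+1}^{\delta/10}$. For
$H_{k+1}^{1/2}\leq X\leq H_{k+1}/2$, take the window with
$k_1=\lfloor(1-\delta)\log_\varphi X\rfloor$. If $c$ is small enough, then
$N_J\leq A^{ck}\leq Y^{1/4}$. Apply the second assertion of
Proposition~\ref{prop:model} and sum over dyadic $X$. This gives
\[
\sum_{n\in\mathcal A}(\Lambda-\Lambda_Q)(n)\ll H_{k+1}^{1-c_1},
\]
where $c_1>0$ does not depend on $c$. By Lemma~\ref{lem:count}, the right side
is $o(|\mathcal A|)$ once $c$ is small enough.
Proposition~\ref{prop:local}(b) completes the proof.
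\end{proof}

\begin{example}
A zero digit is always the lowest digit of a block. So any fixed number of
terminal blocks of $n$ can be read from its lowest $k/2$ digits, unless no
zero occurs in the positions $(k/4,k/2]$. The decomposition into cells shows
that this event has probability $o(1)$ among the integers, and hence among the
primes by Theorem~\ref{thm:law}. Fixed terminal words therefore have the same
limiting law among the primes below $H_{k+1}$ as among the integers coprime
to $h_L$.

A given terminal word with $m$ digits occurs for $H_{k+1-m}$ integers below
$H_{k+1}$. For $h_L=1$ we recover the frequency $\varphi^{-m}$ of \cite{CV}.
For the non-unit system $h=(2,2)$, the odd integers are those with terminal
block $(1)$ or $(1,2)$. These blocks thus have frequencies $2\varphi^{-1}$ and
$2\varphi^{-2}$ among the primes, as predicted numerically in
\cite[Section~9.3]{CV}.
\end{example}

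\section{Outlook and open problems}\label{sec:outlook}

We do not expect $\theta_h$ to be optimal. It is the limit of the present
argument, since both Proposition~\ref{prop:twisted} and \eqref{eq:meanbound}
become trivial when $N_J$ reaches $Y^{1/2}$. The factor $1/L$ arises because a
progression of $Y$ terms moves through a window carrying about $Y^L$ words.

\begin{problem}
Does Theorem~\ref{thm:law} hold for every $J$ with $|J|\leq(1-\varepsilon)k$
in an integer base?
\end{problem}

The Pisot property enters through Lemma~\ref{lem:meyer} and the toral
coordinate $x\bv$. Neither is available in the same form when $\varphi$ has a
conjugate outside the unit disc.

\begin{problem}
Prove Theorem~\ref{thm:every} for irreducible recurrences whose dominant root
is not a Pisot number.
\end{problem}

\end{document}
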